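\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[mathscr]{eucal}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathscr{K}}

\title{Stability and Instability of Homogeneous Queueing Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subcritical networks with homogeneous or symmetric disciplines are stable when their input is Poisson. Bramson showed that this can fail for LIFO with renewal input, which cast doubt on the existence of a general stability theory for either family. We give such a theory. A discipline is specified by where it inserts arriving jobs and where it serves. Suppose that, in a long queue, each of these positions stays near the front, stays near the back, or is spread smoothly over many positions. We show that all subcritical networks with the discipline are stable, for all renewal and all stationary ergodic inputs, if and only if insertion and service do not concentrate at the same end.

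For example, the symmetric discipline that serves position $i$ at a rate proportional to a nonincreasing weight $w_i$ has this property exactly when $\sum_i w_i=\infty$. The stability theorem allows different disciplines at different stations, phase-type service at symmetric stations, and mixtures of rules. It shows, for instance, that FIFO remains stable when up to half of all arrivals jump to the head of the queue.
\end{abstract}

\section{Introduction}
\label{intro}

A \emph{homogeneous} station keeps its jobs in a list and treats them according to their positions, without regard to their classes. It is specified by two \emph{rules} $\delta$ and $\gamma$, where a rule assigns to each $n\ge1$ a probability measure on $\{1,\dots,n\}$. A job that finds $n-1$ others is inserted at position $i$ with probability $\delta(i,n)$, and the others keep their relative order. When $n$ jobs are present, the job at position $i$ receives the fraction $\gamma(i,n)$ of the service. The discipline is \emph{symmetric} if $\delta=\gamma$. First-in, first-out (FIFO) is homogeneous. Processor sharing (PS) and preemptive last-in, first-out (LIFO) are symmetric.

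By \cite{BCMP75} and \cite{Ke75,Ke76}, subcritical networks of such stations are stable when the input is Poisson. With renewal input, FIFO and PS remain stable, but \cite{Br21} constructed unstable LIFO networks. This raises the question of which disciplines owe their stability to the Poisson assumption. We answer it for a family that contains these three disciplines and their usual variants.

We consider open networks with finitely many single-server stations, finitely many classes, and Markovian routing between classes. As in the classical theory, the service times at a station are exponential with a common mean, except that at a symmetric station each class may have its own phase-type law. Jobs enter through finitely many streams, and each arrival is given its first class by an independent draw from a law depending on its stream. The streams are either independent renewal processes with finite mean interarrival times, or jointly stationary and ergodic point processes with finite intensities. They are independent of the service times, routing and positions.

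The network is \emph{subcritical} if the load at every station is less than 1. Let $Z(t)$ be the number of jobs at time $t$. We call the network \emph{stable} if, from every initial state,
\begin{equation}
\label{stable}
\lim_{R\to\infty}\limsup_{T\to\infty}\frac1T\int_0^T P(Z(t)>R)\,dt=0 .
\end{equation}

We distinguish three kinds of rules. Set $\gamma(i,n)=0$ for $i\notin[1,n]$. We call $\gamma$ a \emph{front} rule if $\gamma(\cdot,n)$ converges in total variation to a probability measure on $\{1,2,\dots\}$. It is a \emph{back} rule if the same holds with positions counted from the other end. It is \emph{diffuse} if
\begin{equation}
\label{diffuse}
\sum_{i\in\mathbb Z}\Big(|\gamma(i+1,n)-\gamma(i,n)|+|\gamma(i,n+1)-\gamma(i,n)|\Big)\to0\quad\text{as }n\to\infty .
\end{equation}
No rate of convergence is required. A rule is \emph{pure} if it is of one of these three kinds. It is \emph{regular} if it is a mixture
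\[
\gamma=\gamma_f\gamma^f+\gamma_b\gamma^b+\gamma_0\gamma^0
\]
of a front, a back and a diffuse rule, with weights $\gamma_f,\gamma_b,\gamma_0$ not depending on $n$. The same notation is used for $\delta$. A discipline is pure, or regular, if both of its rules are.

\begin{theorem}
\label{thmstable}
Suppose that each station has a regular discipline satisfying, for both $\tau=f$ and $\tau=b$,
\begin{equation}
\label{condition}
\gamma_\tau=0\qquad\text{or}\qquad \delta_\tau\le\gamma_\tau/2 .
\end{equation}
If the network is subcritical, then it is stable. If, in addition, the streams are renewal processes whose interarrival times are positive, unbounded and spread out, then the underlying Markov process is positive Harris recurrent.
\end{theorem}

For the converse, one network suffices for all disciplines. Its layout is that of \cite{Br21}, with feedback added. Jobs follow either the route $1\to2\to3$ or the route $4\to5\to6$. After each service at Class 3 or Class 6, a job exits with probability $1/8$, and otherwise rejoins the same class as a new arrival. Station I consists of Classes 1 and 6, Station IV consists of Classes 3 and 4, and Classes 2 and 5 form Stations II and III. All service times are exponential, with rates
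\begin{equation}
\label{rates}
\mu_{\rm I}=\mu_{\rm IV}=10,\qquad \mu_{\rm II}=\mu_{\rm III}=\beta:=\tfrac54+\eta,\qquad \eta:=10^{-5}.
\end{equation}
The two routes are fed by independent renewal processes. An interarrival time is exponential with mean $1/M$ with probability $1-1/M$, and is otherwise exponential with mean $M-1+1/M$. Its mean is therefore 1, and all loads are at most $9/10$.

\begin{theorem}
\label{thmunstable}
Suppose that, for some $K$ and all $n$, both $\delta(\cdot,n)$ and $\gamma(\cdot,n)$ give mass at least $1-10^{-7}$ to the first $K$ positions, or that both give this mass to the last $K$ positions. If $M$ is sufficiently large, then in the above network with the discipline $(\delta,\gamma)$,
\[
Z(t)\to\infty\quad\text{almost surely as }t\to\infty .
\]
\end{theorem}

Call a discipline \emph{universally stable} if every subcritical network whose stations all use it is stable. The two theorems classify the pure disciplines.

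\begin{corollary}
\label{corpure}
A pure discipline is universally stable unless its two rules are both front rules or both back rules, in which case it is not. In particular, a pure symmetric discipline is universally stable if and only if it is diffuse.
\end{corollary}

Thus nonpreemptive service in random order, for which $\gamma(1,n)=1$ and $\delta(\cdot,n)$ is uniform on $\{2,\dots,n\}$, is universally stable. So is limited processor sharing with a FIFO waiting room. Sharing the server equally among the $K$ most recent arrivals is not universally stable for any fixed $K$. It becomes so if $K=K(n)$ increases to infinity by unit steps, however slowly.

Purity is automatic for rules given by monotone weights. Let $w_1>0$, $w_1\ge w_2\ge\dots\ge0$, and $W_n=w_1+\dots+w_n$. The rule $w_i/W_n$ is a front rule if $\sum_i w_i<\infty$. Otherwise it is diffuse, because the sum in (\ref{diffuse}) is at most $4w_1/W_n$.

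\begin{corollary}
\label{corweights}
The symmetric discipline $\delta(i,n)=\gamma(i,n)=w_i/W_n$ is universally stable if and only if $\sum_i w_i=\infty$.
\end{corollary}

The weights $w_i=i^{-s}$ lead from PS, at $s=0$, to LIFO, at $s=\infty$, and universal stability holds exactly for $s\le1$. One can also pass from FIFO to LIFO by serving position 1, and sending each arrival to the front with probability $p$ and otherwise to the back. This discipline is universally stable for $p\le1/2$, and is not for $p$ close to 1.

\subsection{Historical context}
\label{sechistory}

The classical results rest on an explicit product form for the equilibrium; see \cite{Ke79}. It is lost when the input is not Poisson, and subcriticality alone does not imply stability, as the examples of \cite{LuKu91}, \cite{RySt92} and \cite{Br94} show.

The standard substitute is the fluid limit method of \cite{RySt92} and \cite{Da95}, which is described in \cite{Br08}. With entropy functions for the fluid models, \cite{Br96a,Br96b} proved stability for FIFO networks with a common mean service time at each station, and for head-of-the-line proportional processor sharing networks. The appendix of \cite{Br21} deduces stability of PS networks whose service laws are mixtures of Erlang distributions. Related entropy functions are used for proportional fairness by \cite{Ma07} and \cite{Wa14}. Each of these arguments starts from a closed system of fluid equations for one particular discipline. We know of no earlier stability criterion for the homogeneous or the symmetric family with non-Poisson input.

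We borrow several ideas from earlier work. The entropy function in Section \ref{secstation}, and the use of Jensen's inequality to sum it over the network, come from \cite{Br96a,Br96b}. Passing to a translation-invariant limit and averaging over long blocks is in the spirit of \cite{GPV88}. The use of bursty input to give a class low priority, and of single-class stations to supply a steady competing flow, is due to \cite{Br21}. The main new ingredient is an inequality between the input and output of one station, which holds for all regular disciplines and requires no fluid model.

Some cases are not covered. We do not decide the regular disciplines that lie between the hypotheses of Theorems \ref{thmstable} and \ref{thmunstable}. We also do not treat service laws beyond phase type, whereas the FIFO theorem of \cite{Br96a} allows general laws.

\subsection{Overview of the paper}

Section \ref{secconstruction} constructs the process and its local limits, which describe the network near a typical late time. Section \ref{secstation} states the station inequality, Theorem \ref{thmstation}, and derives (\ref{stable}) from it. Section \ref{secideas} explains informally why the inequality holds, and Section \ref{secproof} proves it. Theorem \ref{thmunstable} is proved in Section \ref{secunstable}, which can be read on its own. The appendix deduces positive Harris recurrence from (\ref{stable}).

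\section{Construction of the process and its local limits}
\label{secconstruction}

Throughout Sections \ref{secconstruction}--\ref{secproof}, the hypotheses of Theorem \ref{thmstable} are in force. We write $|v|$ for the $\ell^1$ norm of a vector and $e_k$ for the $k$th unit vector.

\subsection{The process}

By uniformization, all phases at station $j$ can be given the same exponential rate $\mu_j$. We regard each phase as a class. The only new feature is that a job moving to its next phase keeps its position.

Let $\K_j$ be the set of classes at station $j$, let $P$ be the routing matrix, and let $\alpha$ be the vector of external arrival rates. Let $P^\circ_{kl}\le P_{kl}$ be the probability that a job completing class $k$ passes to class $l$ by a phase change, and put $q_k=1-\sum_lP^\circ_{kl}$. A station with exponential service of a common mean has no phase changes, and we call it \emph{plain}. Any other station is symmetric, and hence diffuse by (\ref{condition}).

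Since the network is open, $P$ has spectral radius less than 1. Let $\lambda$ solve $\lambda=\alpha+P^{\mathsf T}\lambda$. As usual, every class is assumed to be reachable, so that $\lambda_k>0$. Subcriticality means that
\[
\Lambda_j:=\sum_{k\in\K_j}\lambda_k<\mu_j\quad\text{for all }j .
\]

Station $j$ has a Poisson clock of rate $\mu_j$. When the clock rings and the list is not empty, a position is drawn from $\gamma$, the job there completes its service, and its routing is drawn. Every position is drawn in two steps. First a \emph{type} $\tau\in\{f,b,0\}$ is chosen according to the weights of the rule, and then a position is chosen from the corresponding component.

A list changes through three kinds of \emph{operations}: insertions, removals and phase changes. A job that returns to the same station other than by a phase change is removed and then inserted. The \emph{depth} of an operation of type $f$ or $b$ is its position counted from the corresponding end.

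We need only two properties of the streams, both standard under either of our assumptions. The numbers of external arrivals in unit intervals are uniformly integrable. Also, if $N_k(s,t]$ counts the external arrivals at class $k$, then
\begin{equation}
\label{inputlln}
\lim_{L\to\infty}\limsup_{s\to\infty}E\,\big|N_k(s,s+L]/L-\alpha_k\big|=0 .
\end{equation}

\subsection{Local limits}

Write the list of classes at station $j$ as $x=(x_1,\dots,x_n)$, and let $x_i$ be a blank symbol $*$ for $i\notin[1,n]$. The \emph{view} from position $i$ is the sequence $(x_{i+m})_{m\in\mathbb Z}$, which lies in the compact space $(\K_j\cup\{*\})^{\mathbb Z}$.

Let $\nu^\delta$ be the law of the view from a position drawn from $\delta^0(\cdot,n+1)$. Let $\nu^\gamma$ be the law of the view from a position drawn from $\gamma^0(\cdot,n)$. The \emph{profile} of the list consists of $n$, the views from the two ends, $\nu^\delta$ and $\nu^\gamma$. Allowing $n=\infty$ and using the weak topology for measures, we regard profiles as points of a compact metrizable space.

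The \emph{record} of an interval $(s,s+1]$ consists of the profiles at time $s$ and the ordered sequence of external arrivals, rings and operations in the interval. With each of these we note the outcomes of its discrete draws: class, type, depth and routing, where depths lie in $\mathbb N\cup\{\infty\}$. We also note the profile just before it and, for an operation, the view of that list from the position of the operation.

Fix an initial state. Let $\theta_T$ be uniform on $\{0,\dots,T-1\}$ and independent of the network. Consider the two-sided sequence of records with the time origin moved to $\theta_T$, using a dummy record before the network starts. The lengths of the records are uniformly integrable and their entries lie in a compact space, so these sequences are tight. A limit in distribution along some sequence $T\to\infty$ is called a \emph{local limit}. It is stationary, and we denote its law and expectation by $\PP$ and $\E$.

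A relation among finitely many entries that holds in the network and defines a closed set also holds in a local limit. In particular, operations act on the views from the ends in the obvious way. The event
\[
B_j=\{n=\infty\text{ at station }j\}
\]
is invariant under time shifts. Off $B_j$, the profile determines an ordinary finite list.

Consider a sum of bounded terms, one for each entry of the records. By the ergodic theorem it has a \emph{rate}, namely its long-run growth per unit time. The limit exists almost surely and in $L^1$, and is the same forward and backward in time. On any invariant event, the rate has the same integral as the sum over $(0,1]$.

Let $a_k$ and $d_k$ be the rates of arrivals to and departures from class $k$, including phase changes. Let $a'_k$ be the rate of insertions of class $k$. These rates are random. When a station $j$ is fixed, we drop the index $j$ and write $a,a',d$ for the vectors indexed by $\K_j$. We then write $a^\tau$ and $d^\tau$ for the rate vectors of insertions and of service completions of type $\tau$.

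\begin{lemma}
\label{lemlocal}
In every local limit, $\E(a_k-d_k)\ge0$ and $a_k=\alpha_k+\sum_lP_{lk}d_l$ for each class $k$. Moreover, the following hold almost surely at each station.
\begin{enumerate}
\item[(a)] $|d|\le\mu$ and $a=a'+(P^\circ)^{\mathsf T}d$. Off $B$, $a=d$.
\item[(b)] On $B$, $a^\tau=\delta_\tau a'$ and $|d^\tau|=\gamma_\tau\mu$ for each type $\tau$. In particular, $|d|=\mu$.
\item[(c)] On $B$, the measures $\nu^\delta$ and $\nu^\gamma$ do not change with time. They are shift-invariant and are carried by $\K^{\mathbb Z}$. At a symmetric diffuse station they are equal.
\item[(d)] On $B$, for $\tau\in\{f,b\}$, only operations of type $\tau$ change the view from the end $\tau$. The rate of operations of type $\tau$ with depth greater than $K$ tends to 0 as $K\to\infty$.
\item[(e)] On $B$, for continuous $F$, the sum of $F(\text{\rm view})$ has rate
\begin{align*}
&\delta_0\,a'_k\textstyle\int F\,d\nu^\delta &&\text{over insertions of type 0 and class }k,\\
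&\gamma_0\,\mu\, q_k\textstyle\int F\,1\{x_0=k\}\,d\nu^\gamma &&\text{over removals of type 0 and class }k,\\
&\gamma_0\,\mu\, P^\circ_{kl}\textstyle\int F\,1\{x_0=k\}\,d\nu^\gamma &&\text{over phase changes from $k$ to $l$.}
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_k(t)$ be the number of class $k$ jobs. By uniform integrability, $\E(a_k-d_k)$ is the limit of $E(Z_k(T)-Z_k(0))/T$, and so is nonnegative. Off $B$, the sequence $Z_k(s)$ is finite and stationary. Hence $Z_k(s)/s\to0$ in probability there, and $a=d$.

For (c), let $F$ depend only on the coordinates in $[-m,m]$. An operation leaves unchanged the view from any job more than $m$ positions away, and moves that job by at most one position. The sum in (\ref{diffuse}) also bounds $\max_i\gamma(i,n)$. Therefore one operation changes $\int F\,d\nu^\gamma$ by an amount that tends to 0 as $n\to\infty$, uniformly over lists. The same is true of the effect of shifting the argument of $F$, and both statements hold for $\nu^\delta$. The probability of a blank at the origin also tends to 0. At a symmetric diffuse station, so does the total variation distance between $\nu^\delta$ and $\nu^\gamma$. Passing to the limit gives (c).

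The other assertions follow from one observation. Consider a sum over $(s,s+L]$ of bounded terms, each having conditional mean zero given all that precedes the corresponding draw. In the network, its second moment is at most $CL$. If the terms are continuous functions of the records, this bound passes to the local limit, and so the sum has rate 0. In computing rates, we may thus replace a term by its conditional mean.

Applied to the routing draws, this gives the two formulas for $a$, the first with the help of (\ref{inputlln}). The clock rings at rate $\mu$, and on $B$ every ring produces a service. Applying the observation to the types therefore gives (b). Applying it to the positions, and using (c), gives (e).

Finally, the probability that a draw of type $\tau$ has depth greater than $K$ converges as $n\to\infty$, and its limit tends to 0 as $K\to\infty$. The probability that a draw of another type falls within distance $K$ of the end $\tau$ tends to 0 as $n\to\infty$. Such draws thus have rate 0 on $B$, and by stationarity they do not occur there. This gives (d).
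\end{proof}

\section{The station inequality}
\label{secstation}

Fix a local limit and a station. For a continuous convex function $\psi\ge0$ on the simplex of probability vectors on $\K$, put
\[
\Psi(v)=|v|\,\psi(v/|v|)\quad\text{for }v\ge0,\qquad\Psi(0)=0 .
\]
Then $\Psi$ is positively homogeneous and subadditive. The main example is relative entropy with respect to the nominal class proportions $p_k=\lambda_k/\Lambda$, for which we write
\[
\Psi_*(v)=\sum_{k\in\K}v_k\log\frac{v_k}{|v|\,p_k}.
\]
For $\tau\in\{f,b\}$, let
\[
O_\tau=B\cap\{\delta_\tau|a|>\gamma_\tau\mu>0\}.
\]
On this event the end $\tau$ is being served, but receives jobs faster than it can serve them.

\begin{theorem}
\label{thmstation}
(a) At a plain station with any regular discipline, $d^\tau\le a^\tau$ on $O_\tau$. For every continuous convex $\psi\ge0$,
\begin{equation}
\label{stationa}
\E\big[\Psi(d)-\Psi(a)\big]\le\sum_{\tau=f,b}\E\big[\Psi(a^\tau-d^\tau)+\Psi(d^\tau)-\Psi(a^\tau);\,O_\tau\big].
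\end{equation}
(b) At a symmetric diffuse station, with phase changes allowed,
\begin{equation}
\label{stationb}
\E\big[\Psi_*(a)-\Psi_*(d)\big]\ge\frac12\,\E\Big[\,|a|\,\Big|\frac a{|a|}-\frac d\mu\Big|^2;\,B\Big],
\end{equation}
where the integrand on the right is 0 if $a=0$.
\end{theorem}

\begin{proof}[Proof of (\ref{stable}) assuming Theorem \ref{thmstation}]
Suppose that (\ref{stable}) fails. Since the numbers of arrivals in unit intervals are tight, there are $c>0$ and $T_m\to\infty$ with $P(Z(\theta_{T_m})>m)\ge c$. A local limit along a subsequence then has $\PP(\bigcup_jB_j)\ge c$. It is therefore enough to show that $\PP(B_j)=0$ for all $j$, in every local limit. By Lemma \ref{lemlocal}, all rates $a_k$ and $d_k$ are bounded.

\emph{Step 1: routing does not increase entropy.} Let $h(y)=y\log y-y+1\ge0$, and put
\[
\Delta_j=\E\sum_{k\in\K_j}\lambda_k\big[h(a_k/\lambda_k)-h(d_k/\lambda_k)\big].
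\]
The ratio $a_k/\lambda_k$ is a convex combination of 1 and the ratios $d_l/\lambda_l$, with weights $\alpha_k/\lambda_k$ and $\lambda_lP_{lk}/\lambda_k$. Since $h$ is convex and $h(1)=0$,
\[
\lambda_kh(a_k/\lambda_k)\le\sum_l\lambda_lP_{lk}\,h(d_l/\lambda_l).
\]
Summing over $k$ gives
\begin{equation}
\label{routing}
\sum_j\Delta_j\le0 .
\end{equation}

\emph{Step 2: each $\Delta_j$ is nonnegative.} Fix $j$, and put $y=|a|/\mu$. For $v\ge0$,
\[
\sum_{k\in\K}\lambda_kh(v_k/\lambda_k)=\Psi_*(v)+\Lambda h(|v|/\Lambda).
\]
Off $B$ we have $a=d$. On $B$ we have $|d|=\mu$, and so
\[
\Lambda h(|a|/\Lambda)-\Lambda h(|d|/\Lambda)=\mu h(y)+(|a|-|d|)\log(\mu/\Lambda).
\]
Since $\E[|a|-|d|;B]=\E[|a|-|d|]\ge0$ and $\Lambda<\mu$, it follows that
\begin{equation}
\label{deltaj}
\Delta_j\ge\E\big[\Psi_*(a)-\Psi_*(d)\big]+\mu\,\E[h(y);B].
\end{equation}
At a station that is not plain, both terms on the right are nonnegative, by (\ref{stationb}).

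At a plain station we must bound the right side of (\ref{stationa}). For $v,w\ge0$,
\begin{align*}
\Psi_*(v)+\Psi_*(w)-\Psi_*(v+w)&\le|v|\log\frac{|v|+|w|}{|v|}+|w|\log\frac{|v|+|w|}{|w|}\\
&\le|v|\log6+|w|\log\tfrac65 .
\end{align*}
The first inequality uses $v_k,w_k\le v_k+w_k$. The second is Gibbs' inequality for the probability vector $(1/6,5/6)$.

On $O_\tau$, condition (\ref{condition}) gives $\delta_\tau\le\gamma_\tau/2$, and hence $y>2$. Take $v=a^\tau-d^\tau$ and $w=d^\tau$. By Lemma \ref{lemlocal}(b), the integrand in (\ref{stationa}) is then at most
\[
\delta_\tau|a|\log6-\gamma_\tau\mu\log5\le\gamma_\tau\mu\big(\tfrac y2\log6-\log5\big)\le\gamma_\tau\mu\,(h(y)-c_0).
\]
Here $c_0=\log5-\sqrt6+1$, and we used $h(y)\ge sy-e^s+1$ with $s=\log\sqrt6$. One has $0<c_0<h(2)$. Since $\gamma_f+\gamma_b\le1$, it follows from (\ref{stationa}) and (\ref{deltaj}) that
\begin{equation}
\label{deltaplain}
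\Delta_j\ge\mu\,\E\big[\min\{h(y),c_0\};B\big].
\end{equation}

\emph{Step 3: no station increases a maximal rate.} By (\ref{routing}), all of the lower bounds in Step 2 vanish. Hence
\begin{equation}
\label{balanced}
|a|=|d|=\mu\quad\text{almost surely on }B,\text{ at every station.}
\end{equation}
At a station that is not plain, the right side of (\ref{stationb}) also vanishes, and so $a=d$ almost surely.

At a plain station, the events $O_\tau$ are null by (\ref{balanced}). Let $r=\operatorname{ess\,sup}a_k$, and apply (\ref{stationa}) with $\psi(\rho)=(\rho_k-r/\mu)^+$. The contributions off $B$ cancel, and (\ref{balanced}) gives
\[
\E[(d_k-r)^+;B]\le\E[(a_k-r)^+;B]=0 .
\]
Off $B$, $d_k=a_k\le r$.

Consequently, for every class in the network,
\[
m_k:=\operatorname{ess\,sup}d_k\le\operatorname{ess\,sup}a_k\le\alpha_k+\sum_lP_{lk}m_l .
\]
Iterating this inequality gives $m\le\lambda$. So $|d|\le\Lambda_j<\mu_j$ almost surely at station $j$, and $\PP(B_j)=0$ by Lemma \ref{lemlocal}(b).
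\end{proof}

\section{Basic ideas behind the proof of Theorem \ref{thmstation}}
\label{secideas}

This section is informal, and nothing later depends on it.

Inequality (\ref{stationa}) says that a station does not sort its jobs by class. Over long stretches of time, the class proportions in its output fluctuate no more than those in its input. This is not automatic for a discipline that ignores classes, because classes can arrive in different patterns on short time scales. In the example of \cite{Br21}, LIFO separates a bursty class from a steady one.

To measure how sorted a list is, we sum $\psi$ of the class proportions over all windows of $\ell$ consecutive jobs. This potential is nonnegative, so it cannot decrease at a positive rate. For large $\ell$, it ignores the short-range order of the list.

A diffuse rule sees a shift-invariant sequence. By the ergodic theorem, the chosen position lies in a long stretch with well-defined class proportions $\rho$. Inserting or removing a job of class $k$ there changes the potential by plus or minus the $k$th partial derivative of $\Psi$ at $\rho$. The law of $\rho$ changes too slowly to follow the short-range pattern of the arrivals. Convexity then shows that diffuse insertions raise the potential at rate at most $\Psi(a^0)$, and that diffuse removals lower it at rate at least $\Psi(d^0)$.

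At an end of the list, only the net flow matters. If the end is being eroded, everything inserted there comes out again, and the same accounting applies. If it is growing and is not served, it simply records the arrivals. Sorting is possible only at an end that is both growing and served, since some arrivals then leave while others are buried. This is the source of the error term in (\ref{stationa}). Under (\ref{condition}), such growth requires a total arrival rate above $2\mu$, which costs more entropy than sorting can gain.

{\bf Remark 1} \ The proof of Theorem \ref{thmstable} also allows a total service rate $\mu_j\phi_j(n)$, with $0<\phi_j(n)\le1$ and $\phi_j(n)\to1$. One discards each ring with probability $1-\phi_j(n)$, and Lemma \ref{lemlocal} is unaffected. This covers stations with finitely many servers.

{\bf Remark 2} \ For a regular symmetric discipline, (\ref{condition}) holds only if the discipline is diffuse. We do not know whether every other regular symmetric discipline fails to be universally stable. The simplest undecided case is a mixture of PS with a small proportion of LIFO.

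\section{Demonstration of Theorem \ref{thmstation}}
\label{secproof}

Fix a local limit and a station. Until further notice, $\psi$ is convex and nonnegative on the simplex, and continuously differentiable in a neighborhood of it. Put
\[
G_k(\rho)=\psi(\rho)+\nabla\psi(\rho)\cdot(e_k-\rho).
\]
Since $\psi$ lies above its tangent planes,
\begin{equation}
\label{tangent}
\rho\cdot G(\rho)=\psi(\rho),\qquad v\cdot G(\rho)\le\Psi(v)\quad\text{for }v\ge0 .
\end{equation}

\subsection{The potential}

For a list $x$ of length $n$ and an integer $\ell$, define
\[
\Phi_\ell(x)=\sum_{i=1}^{n-\ell+1}\psi(\rho_i),\qquad\rho_i=\frac1\ell\sum_{m=i}^{i+\ell-1}e_{x_m}.
\]
We call $\rho_i$ the \emph{composition} of the $i$th window. A two-sided sequence has composition $\rho$ if the averages of $e_{x_m}$ converge to $\rho$ in both directions.

\begin{lemma}
\label{lemincrement}
Let $x'$ be obtained from $x$ by deleting position $I$. Then $\Phi_\ell(x)-\Phi_\ell(x')$ depends only on the entries within distance $\ell$ of $I$, and is bounded by a constant not depending on $\ell$. It is therefore also defined for infinite lists. Moreover:
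\begin{enumerate}
\item[(a)] If $I$ has depth $K$ from an end and $n\ge K+\ell$, the difference is $\psi(\rho)+O(K/\ell)$, where $\rho$ is the composition of the window at that end.
\item[(b)] If $x$ is a two-sided sequence with composition $\rho$, the difference converges to $G_{x_I}(\rho)$ as $\ell\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference is 0 if $n<\ell$. Otherwise, let $I'=\min\{I,n-\ell+1\}$. The windows of $x'$ that do not straddle the deleted position are windows of $x$. Each remaining window of $x'$ is obtained from the window of $x$ with the same starting point $i$ by replacing $x_I$ with $x_{i+\ell}$. Only the window of $x$ starting at $I'$ is left unmatched. Hence the difference is
\[
\psi(\rho_{I'})+\sum_{\max\{1,I-\ell+1\}\le i<I'}\Big[\psi(\rho_i)-\psi\big(\rho_i+(e_{x_{i+\ell}}-e_{x_I})/\ell\big)\Big].
\]
There are fewer than $\ell$ terms in the sum, each of order $1/\ell$. This gives the first assertions.

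In (a), there are fewer than $K$ terms, and $\rho_{I'}=\rho+O(K/\ell)$. In (b), $\rho_i\to\rho$ uniformly over the windows containing $I$. So the sum equals
\[
\frac1\ell\sum_{m=I+1}^{I+\ell-1}\nabla\psi(\rho)\cdot(e_{x_I}-e_{x_m})+o(1),
\]
which converges to $\nabla\psi(\rho)\cdot(e_{x_I}-\rho)$.
\end{proof}

The increment of $\Phi_\ell$ under an operation is thus a bounded continuous function of the recorded data. For a phase change, it is the sum of the increments for a deletion and for an insertion at the same place. In the local limit, let $\Gamma_\ell$ be the sum of these increments over $(0,1]$. Split it by type as $\Gamma_\ell=\Gamma^0_\ell+\Gamma^f_\ell+\Gamma^b_\ell$.

\begin{lemma}
\label{lembalance}
For every $\ell$, $\ \E[\Gamma_\ell;B]\ge0$.
\end{lemma}

\begin{proof}
Let $x(s)$ be the list at time $s$. In the network the increments telescope. So $\E\Gamma_\ell$ is the limit of $E[\Phi_\ell(x(T))-\Phi_\ell(x(0))]/T$, which is nonnegative. Off $B$, the increments in the local limit are those of the finite stationary sequence $\Phi_\ell(x(s))$. Their rate is therefore 0, and $\E[\Gamma_\ell;B^c]=0$.
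\end{proof}

\subsection{Operations in the interior}

Let $\nu$ be a shift-invariant law on $\K^{\mathbb Z}$. By the ergodic theorem, $\nu$-almost every sequence has a composition $\rho$, and $\rho$ is the conditional law of $x_0$ given the invariant $\sigma$-field. So, for bounded measurable $g$,
\begin{equation}
\label{ergodic}
\int g(\rho)\,1\{x_0=k\}\,d\nu=\int g(\rho)\,\rho_k\,d\nu .
\end{equation}
By Lemma \ref{lemlocal}(c), this applies to $\nu^\delta$ and $\nu^\gamma$ on $B$.

\begin{proposition}
\label{propinterior}
On $B$, $d^0=\gamma_0\mu\int\rho\,d\nu^\gamma$. As $\ell\to\infty$, $\E[\Gamma^0_\ell;B]$ converges to
\begin{equation}
\label{interior}
\E\Big[\delta_0\!\int a'\cdot G\,d\nu^\delta+\gamma_0\mu\!\int\Big(\sum_{k,l}P^\circ_{kl}\rho_k(G_l-G_k)-\sum_kq_k\rho_kG_k\Big)d\nu^\gamma;\,B\Big],
\end{equation}
where $G=G(\rho)$. At a plain station, (\ref{interior}) is at most $\E[\Psi(a^0)-\Psi(d^0);B]$.
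\end{proposition}

\begin{proof}
The formula for $d^0$ follows from Lemma \ref{lemlocal}(e) with $F=1$, and (\ref{ergodic}).

Next apply Lemma \ref{lemlocal}(e) with $F$ equal to the increment of $\Phi_\ell$ for each kind of operation. By Lemma \ref{lemincrement}(b), as $\ell\to\infty$ these increments converge boundedly, almost everywhere for $\nu^\delta$ and $\nu^\gamma$. The limit is $G_k$ for an insertion of class $k$, $-G_k$ for a removal of class $k$, and $G_l-G_k$ for a phase change from $k$ to $l$. Together with (\ref{ergodic}), this gives (\ref{interior}).

At a plain station, $P^\circ=0$, $q_k=1$ and $a'=a$. By (\ref{tangent}), the first term in (\ref{interior}) is at most $\Psi(\delta_0a)=\Psi(a^0)$. The second term equals $-\gamma_0\mu\int\psi(\rho)\,d\nu^\gamma$, which is at most $-\Psi(d^0)$ by Jensen's inequality.
\end{proof}

\subsection{Operations at the ends}

In this subsection the station is plain, and $\tau\in\{f,b\}$ is fixed. Let $u=|a^\tau|-|d^\tau|$. On $B$, let $\rho^{(\ell)}$ be the composition of the $\ell$ jobs nearest the end $\tau$ at time 0.

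\begin{lemma}
\label{lemend}
Almost surely on $B$, the following hold. If $u=0$, then $a^\tau=d^\tau$. If $u\ne0$, then $\rho^{(\ell)}\to(a^\tau-d^\tau)/u$ as $\ell\to\infty$. In particular, $a^\tau\ge d^\tau$ if $u\ge0$, and $a^\tau\le d^\tau$ if $u\le0$.
\end{lemma}

\begin{proof}
Count positions from the end $\tau$. By Lemma \ref{lemlocal}(d), we need only consider operations of type $\tau$. Let $C_r(m)$ be the vector of class counts of the first $m$ jobs at time $r$.

Consider the operations in an interval $(s,s']$. Let $V$ be the vector of insertions minus removals, by class, and let $S$ be the sum of its coordinates. Let $-m\le0$ be the minimum, over all initial segments of these operations, of the number of insertions minus the number of removals. Let $N$ be the number of operations with depth greater than $K$.

At time $s$, place a marker behind the first $m+K+N$ jobs. By induction, at least $K$ jobs are always ahead of the marker, and every operation of depth at most $K$ takes place ahead of it. So the class counts ahead of the marker change by $V$, up to an error of norm at most $N$. At time $s'$, the number of jobs ahead of the marker is within $K+2N$ of $m+S$. Therefore
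\begin{equation}
\label{marker}
\big|C_{s'}(m+S)-C_s(m)-V\big|\le2K+4N .
\end{equation}

Take the interval to be $(-t,0]$ if $u\ge0$, and $(0,t]$ if $u<0$. Let $t\to\infty$. Since $K$ is arbitrary, Lemma \ref{lemlocal}(d) shows that the left side of (\ref{marker}) is $o(t)$. Also, $V=(a^\tau-d^\tau)t+o(t)$ and $S=ut+o(t)$.

If $u\ge0$, then $m=o(t)$. If $u<0$, then $m=|u|t+o(t)$ and $m+S=o(t)$. Since $|C_0(i)-C_0(i')|=|i-i'|$, we obtain
\[
C_0(\lfloor|u|t\rfloor)=\pm(a^\tau-d^\tau)t+o(t),
\]
with the plus sign if $u\ge0$ and the minus sign if $u<0$. The lemma follows.
\end{proof}

\begin{proposition}
\label{propend}
The limit of $\E[\Gamma^\tau_\ell;B]$ as $\ell\to\infty$ exists and is at most
\[
\E\big[\Psi(a^\tau)-\Psi(d^\tau);B\big]+\E\big[\Psi(a^\tau-d^\tau)+\Psi(d^\tau)-\Psi(a^\tau);O_\tau\big].
\]
\end{proposition}

\begin{proof}
Fix an integer $L$, and let $S_L$ be the number of insertions minus the number of removals of type $\tau$ in $(0,L]$. On $B$, these finitely many operations have finite depth. Each changes the composition of the window at the end by $O(1/\ell)$. By Lemma \ref{lemincrement}(a), the sum of their increments is $\psi(\rho^{(\ell)})S_L+o(1)$ as $\ell\to\infty$. The error is dominated by a constant times the number of operations, and so tends to 0 in $L^1$.

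By stationarity, the integral of this sum over $B$ is $L\,\E[\Gamma^\tau_\ell;B]$. Hence
\[
\limsup_{\ell\to\infty}\Big|\E[\Gamma^\tau_\ell;B]-\E[u\,\psi(\rho^{(\ell)});B]\Big|\le\max\psi\cdot\E|S_L/L-u| ,
\]
and the right side tends to 0 as $L\to\infty$.

We now apply Lemma \ref{lemend}. If $u\le0$, then $u\,\psi(\rho^{(\ell)})$ converges to $-\Psi(d^\tau-a^\tau)$. By subadditivity, this is at most $\Psi(a^\tau)-\Psi(d^\tau)$. If $u>0$, the limit is $\Psi(a^\tau-d^\tau)$. In that case, either $\gamma_\tau=0$, so that $d^\tau=0$ and the limit equals $\Psi(a^\tau)-\Psi(d^\tau)$, or $O_\tau$ occurs. Bounded convergence completes the proof.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thmstation}]
(a) On $O_\tau$ we have $u>0$, so $d^\tau\le a^\tau$ by Lemma \ref{lemend}. By Lemma \ref{lembalance}, the upper bounds in Propositions \ref{propinterior} and \ref{propend}, summed over the three types, have a nonnegative total. On $B$, Lemma \ref{lemlocal}(b) and subadditivity give
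\[
\sum_\tau\Psi(a^\tau)=\Psi(a),\qquad\sum_\tau\Psi(d^\tau)\ge\Psi(d).
\]
Off $B$, $a=d$. This proves (\ref{stationa}) for smooth $\psi$. Any continuous convex $\psi\ge0$ on the simplex is a uniform limit of smooth ones, and the rates are bounded, so the general case follows.

(b) All operations now have type 0. On $B$, write $\nu=\nu^\delta=\nu^\gamma$, so that $d=\mu\int\rho\,d\nu$. For $0<\epsilon<1/2$, put
\[
w=(1-\epsilon)\rho+\epsilon p,\qquad g_k=\log(w_k/p_k),\qquad\psi(\rho)=\sum_kw_kg_k .
\]
This $\psi$ is smooth, convex and nonnegative, and differentiation gives
\[
G_k(\rho)=(1-\epsilon)g_k+\epsilon\sum_lp_lg_l .
\]
Since $g_k=O(\log(1/\epsilon))$, replacing $G_k$ by $g_k$ and $\rho_k$ by $w_k$ in (\ref{interior}) produces an error $O(\epsilon\log(1/\epsilon))$. We write $o(1)$ for such errors. Lemma \ref{lembalance} and Proposition \ref{propinterior} give
\[
\E\Big[\int Q(w)\,d\nu;B\Big]\ge o(1),
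\]
where
\[
Q(w)=\sum_ka'_kg_k+\mu\sum_{k,l}P^\circ_{kl}\,w_k(g_l-g_k)-\mu\sum_kq_kw_kg_k .
\]
The functions $\log w_k$, $w_k\log(w_l/w_k)$ and $-w_k\log w_k$ are concave in $w$. Hence $Q$ is concave, and
\[
\int Q(w)\,d\nu\le Q(\bar w),\qquad\bar w=(1-\epsilon)d/\mu+\epsilon p .
\]
Because $a=a'+(P^\circ)^{\mathsf T}d$,
\[
Q(\bar w)=\sum_k(a_k-d_k)\log(\bar w_k/p_k)+o(1).
\]
By Pinsker's inequality and by $\bar w\ge(1-\epsilon)d/\mu$, respectively,
\begin{align*}
\sum_ka_k\log(\bar w_k/p_k)&\le\Psi_*(a)-\tfrac12|a|\,\big|a/|a|-\bar w\big|^2,\\
\sum_kd_k\log(\bar w_k/p_k)&\ge\Psi_*(d)+\mu\log(1-\epsilon).
\end{align*}
Letting $\epsilon\to0$, and recalling that $a=d$ off $B$, we obtain (\ref{stationb}).
\end{proof}

\section{Demonstration of Theorem \ref{thmunstable}}
\label{secunstable}

By reversing the lists if necessary, we may assume that both rules give mass at least $1-\epsilon$ to the first $K$ positions, where $\epsilon=10^{-7}$. The lists, together with the current exponential components of the two interarrival times, form a nonexplosive Markov chain on a countable space.

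Let $Z_k(t)$ be the number of Class $k$ jobs, and let $D_k(t)$ be the number of jobs that have left Class $k$ for good. The network is symmetric under exchanging Classes 1, 2, 3 with Classes 4, 5, 6. We call the result of this exchange the \emph{mirror image} of a statement.

\subsection{A blocking lemma}

We again use a Poisson clock at each station. Each ring at Station IV carries three independent marks. A uniform variable selects the position served, a coin decides whether a Class 3 job exits, and a second uniform variable selects its position if it rejoins. Each ring at Station II carries a uniform variable that selects the position of the departing job at Station IV. Stations I and III are marked in the same way.

Positions are obtained from these variables through quantile functions. Call a uniform variable \emph{large} if it exceeds $1-\epsilon$. A variable that is not large selects one of the first $K$ positions. The $i$th \emph{gap} is the interval between the $i$th and $(i+1)$st external arrivals at Class 4.

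\begin{lemma}
\label{lemblock}
If $M$ is large, there are i.i.d.\ variables $R_1,R_2,\dots$, with finite variance and mean at most $\eta$, having the following property. If Class 2 is nonempty throughout the $i$th gap, then at most $R_i$ jobs leave Class 4 during that gap.
\end{lemma}

\begin{proof}
Measure time from the start of the gap, and let $\xi$ be its length. Let $\Pi(t)$ count the rings at Station IV, and let $\Pi^*(t)$ count those whose service variable is large. Let $W(t)$ be the number of rings at Station II whose variable is not large, minus the number of rings at Station IV whose coin shows an exit or whose rejoining variable is large. Then $W$ is a continuous-time random walk with drift at least
\[
\beta(1-\epsilon)-10\big(\tfrac18+\epsilon\big)=\eta-(\beta+10)\epsilon>0 .
\]
Put $\zeta=\sup\{t\le\xi:W(t)\le K\}$ and
\[
R=\min\{\Pi(\xi),\Pi(\zeta)+K\}+\Pi^*(\xi).
\]
This depends only on $\xi$ and on the marked clocks within the gap. The variables $R$ for different gaps are therefore i.i.d. Their variance is finite because $R\le2\Pi(\xi)$.

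Suppose that Class 2 is nonempty throughout the gap. Call a Class 3 job \emph{high} if its latest insertion took place during the gap and used a variable that was not large. Every upward step of $W$ creates a high job. A ring at Station IV can lower the number of high jobs only by one, and only if it is a downward step of $W$. So there are at least $W(t)$ high jobs at time $t$. From time $\zeta$ until the gap ends, there are thus at least $K$ high jobs, even between the removal and reinsertion of a job.

No Class 4 job is inserted during the gap, so each high job has fewer than $K$ Class 4 jobs ahead of it. At time $\zeta$, set aside the first $K$ Class 4 jobs. The remaining Class 4 jobs are behind all high jobs, and hence are not in the first $K$ positions. Each new high job is therefore also inserted ahead of them, and this situation persists until the gap ends. These jobs can be served only at rings counted by $\Pi^*$. It follows that at most $R$ jobs leave Class 4.

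Let $\zeta_\infty\ge\zeta$ be the last time at which $W\le K$, when the walk is run forever. Since $W$ has positive drift and bounded steps, $\zeta_\infty$ has an exponential tail, and so $\Pi(\zeta_\infty)$ is integrable. Its law does not depend on $M$. As $M\to\infty$, $\xi\to0$ in probability while $E\xi=1$. By dominated convergence,
\[
ER\le E\min\{\Pi(\xi),\Pi(\zeta_\infty)+K\}+10\epsilon\longrightarrow10\epsilon<\eta .\qedhere
\]
\end{proof}

From now on, $M$ is fixed so that Lemma \ref{lemblock} and its mirror image hold.

\subsection{One cycle on the fluid scale}

A \emph{fluid path} is a collection of Lipschitz functions $z_k\ge0$ and $y_k$ on $[0,5]$, $k=1,\dots,6$, with $y_k$ nondecreasing and $y_k(0)=0$. It is required to satisfy, almost everywhere, the following relations and their mirror images:
\begin{align}
&\dot z_1=1-\dot y_1,\qquad\dot z_2=\dot y_1-\dot y_2,\qquad\dot z_3=\dot y_2-\dot y_3,\label{f1}\\
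&\dot y_2\le\beta,\quad\text{with equality when }z_2>0,\label{f2}\\
&\dot y_4+8\dot y_3\le10,\quad\text{with equality when }z_3+z_4>0,\label{f3}\\
&\dot y_4\le\eta\quad\text{when }z_2>0.\label{f4}
\end{align}
Write $z=\sum_kz_k$, and put $\sigma=10^{-3}$.

\begin{lemma}
\label{lemcycle}
Suppose that a fluid path has $z_1(0)=1$ and $z(0)-z_1(0)\le\sigma$. Then, for some $t^*<5$,
\[
z_4(t^*)>2,\qquad z(t^*)-z_4(t^*)<\sigma z_4(t^*),\qquad z>\tfrac12\text{ on }[0,t^*].
\]
\end{lemma}

\begin{proof}
Since $\dot z_1\ge-9$, we have $z_1>0$ on $[0,1/10]$. On this interval,
\[
y_1=10t-8y_6\ge10t-8(\sigma+t),
\]
and so $z_2\ge(2-\beta)t-8\sigma$. Thus $z_2>0$ on $[t_0,1/10]$, where $t_0=12\sigma$.

Let $t^*$ be the first zero of $z_2$ after $t_0$. Between $t_0$ and $t^*$,
\[
0\le z_1+z_2\le1+\sigma+t-\beta(t-t_0),
\]
so $t^*$ exists and is less than 5. By (\ref{f4}), on $[0,t^*]$,
\begin{equation}
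\label{leak}
y_4\le z_5+z_6+y_6=z_5(0)+z_6(0)+y_4\le\sigma+t_0+5\eta\le14\sigma .
\end{equation}

When $z_1>0$, we have $\dot z_1=-9+8\dot y_6$. Hence
\begin{equation}
\label{z1}
z_1(t)\le(1-9t)^++8y_6(t)\le(1-9t)^++0.112\quad\text{on }[0,t^*].
\end{equation}
Also, $z_1+z_2\ge1-0.26\,t$. These two bounds show that $z_2$ cannot vanish in $[1/10,3]$, so $t^*>3$. By (\ref{f4}),
\[
z_4(t)\ge(1-\eta)(t-t_0)\quad\text{on }[t_0,t^*].
\]
In particular, $z_4(t^*)>2.9$. Using the bound on $z_1+z_2$ for $t\le1$, and the bound on $z_4$ for $t\ge1$, we obtain $z>1/2$ on $[0,t^*]$.

It remains to bound the other classes at time $t^*$. On $[t_0,t^*]$, $\dot z_5\le\eta-\beta$ when $z_5>0$. By (\ref{leak}), $z_5=0$ on $[1,t^*]$, and so $\dot y_5=\dot y_4\le\eta$ there.

On $[1,t^*]$, the function $z_1+8z_6$ therefore has derivative at most $1+8\eta-10$ whenever it is positive. At time 1 it is at most $8y_6(1)+8z_6(1)<1$, by (\ref{z1}) and (\ref{leak}). Hence $z_1(t^*)=z_6(t^*)=0$.

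Finally, when $z_3>0$, (\ref{f2}) and (\ref{f3}) give
\[
\dot z_3\le\beta-(10-\dot y_4)/8=\eta+\dot y_4/8 .
\]
So
\[
z_3(t^*)\le\sigma+5\eta+14\sigma/8=2.8\,\sigma<\sigma z_4(t^*).
\]
Since $z_2(t^*)=0$, the proof is complete.
\end{proof}

\subsection{The induction step}

\begin{proposition}
\label{propstep}
There are constants $C$ and $N_0$ with the following property. Suppose that $Z_1(0)=N\ge N_0$ and $Z(0)-Z_1(0)\le\sigma N$. Then, with probability at least $1-C/N$, there is a time $T\le5N$ such that
\[
Z_4(T)\ge2N,\qquad Z(T)-Z_4(T)\le\sigma Z_4(T),\qquad Z\ge N/2\text{ on }[0,T].
\]
\end{proposition}

\begin{proof}
For $\kappa>0$, let $H_{N,\kappa}$ be the event that the following quantities, and their mirror images, are all at most $\kappa N$ in absolute value:
\begin{itemize}
\item the number of external arrivals at Class 1 by time $t$, minus $t$, for $t\le5N$;
\item the number of rings of each clock by time $t$, minus its mean, for $t\le5N$;
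\item $8D_3(t)$ minus the number of services at Class 3 by time $t$, for $t\le5N$;
\item $\sum_{i\le m}(R_i-ER_i)$, for $m\le6N$.
\end{itemize}
The last three are martingales with variance $O(N)$. The first is controlled by the centered partial sums of the interarrival times. By Doob's inequality, $P(H_{N,\kappa}^c)\le C_\kappa/N$, uniformly in the initial state.

We claim that, for some $\kappa$ and $N_0$, the conclusion holds on $H_{N,\kappa}$ whenever $N\ge N_0$. If not, there is a sequence of sample paths in $H_{N,\kappa}$, with $N\to\infty$ and $\kappa\to0$, for which it fails. The functions $D_k(N\cdot)/N$ are nondecreasing, and their increments are bounded by those of the scaled clocks. So, along a subsequence, $Z_k(N\cdot)/N$ and $D_k(N\cdot)/N$ converge uniformly on $[0,5]$ to Lipschitz functions $z_k$ and $y_k$.

Relations (\ref{f1})--(\ref{f3}) follow from the first three bounds, because every ring at a nonempty station produces a service. For (\ref{f4}), suppose that $z_2>0$ on $[s,t]$. For large $N$, Class 2 is then nonempty throughout $[Ns,Nt]$. This interval contains $N(t-s)+o(N)$ complete gaps, and the rest of it contains $o(N)$ rings. By Lemma \ref{lemblock} and the fourth bound, $y_4(t)-y_4(s)\le\eta(t-s)$.

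The limit is thus a fluid path, and Lemma \ref{lemcycle} applies to it. Since the inequalities in that lemma are strict, the conclusion of the proposition holds with $T=Nt^*$ for large $N$ in the subsequence. This contradiction proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmunstable}]
Start with $N$ jobs at Class 1 and none elsewhere. Stop at the first time $T$ with the properties in Proposition \ref{propstep}. By the strong Markov property, we can then apply the mirror image of the proposition, with $Z_4(T)\ge2N$ in place of $N$, and continue in this way.

The probability that some step fails is at most $\sum_{m\ge0}C/(2^mN)$, which is less than 1 for large $N$. If no step fails, then $Z\ge2^{m-1}N$ throughout step $m$. The steps exhaust the time axis, because the chain is nonexplosive. So $Z(t)\to\infty$ with positive probability.

From any state, there is a positive probability that the network empties and then receives $N$ jobs at Class 1 before any further event. The probability that $Z(t)\to\infty$ is therefore positive from every state, and is bounded away from 0 on each of the finite sets $\{Z\le R\}$. By L\'evy's zero-one law, $Z(t)\to\infty$ almost surely.
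\end{proof}

\section{Appendix}

We prove the last assertion of Theorem \ref{thmstable}. A law is \emph{spread out} if one of its convolution powers has a nonzero absolutely continuous part.

The state of the network consists of the lists, with phases, and the residual interarrival times of the streams. This is a piecewise deterministic Borel right process on a locally compact separable metric space. We use Theorems 3.2 and 4.1 of \cite{MT93}, which together give the following. If every compact set is petite, and if the time averages $T^{-1}\int_0^TP^t(x,\cdot)\,dt$ are tight as $T\to\infty$ for every $x$, then the process is positive Harris recurrent.

The time-averaged law of each residual interarrival time converges, because the mean interarrival time is finite. Together with (\ref{stable}), this gives the required tightness.

Let $A_R$ be the set of states with at most $R$ jobs and all residual times at most $R$. Every compact set lies in some $A_R$. To show that $A_R$ is petite, it suffices to find $t$ and a nonzero measure that lies below $P^{t+1}(x,\cdot)$ for all $x\in A_R$.

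Let $F$ be the law of the interarrival time $\xi$ of one stream. Since $F$ is spread out, some convolution power of $F$ dominates a multiple of Lebesgue measure on an interval $[s_1,s_2]$. The $n$th power of that measure does so on each compact subinterval of $(ns_1,ns_2)$, and these intervals cover a half-line. So, for large $t$, there are $n_0$ and $c>0$ such that $\sum_{n\le n_0}F^{*n}$ dominates $c$ times Lebesgue measure on $[t-R-1,t]$. We choose one $t$ for all streams.

Start from $x\in A_R$. Consider the event that the stream has at most $n_0+1$ arrivals by time $t$, the last of them in $[t-1,t]$, and none in $(t,t+1]$. On this event, the law of its residual time at $t+1$ dominates
\[
c\int_0^1P\big(\xi-1-s\in\cdot\cap(0,\infty)\big)\,ds .
\]
This measure does not depend on $x$, and it is nonzero because $\xi$ is unbounded.

The streams are independent. Given that this event occurs for all of them, the number of jobs at time $t$ is bounded. Each service has probability bounded away from 0 of moving the served job one step along a shortest route to the exit. Hence, given the streams, the network is empty at time $t+1$ with probability bounded away from 0. This yields the required lower bound on $P^{t+1}(x,\cdot)$, and completes the proof of Theorem \ref{thmstable}.

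\begin{thebibliography}{99}

\bibitem[{Baskett et~al.(1975)}]{BCMP75}
Baskett F, Chandy K, Muntz R, Palacios F (1975) Open, closed, and mixed networks of queues with different classes of customers. J ACM 22:248--260

\bibitem[{Bramson(1994)}]{Br94}
Bramson M (1994) Instability of FIFO queueing networks. Ann Appl Probab 4:414--431

\bibitem[{Bramson(1996a)}]{Br96a}
Bramson M (1996a) Convergence to equilibria for fluid models of FIFO queueing networks. Queueing Systems 22:5--45

\bibitem[{Bramson(1996b)}]{Br96b}
Bramson M (1996b) Convergence to equilibria for fluid models of head-of-the-line proportional processor sharing queueing networks. Queueing Systems 23:1--26

\bibitem[{Bramson(2008)}]{Br08}
Bramson M (2008) Stability of queueing networks. Probab Surv 5:169--345

\bibitem[{Bramson(2021)}]{Br21}
Bramson M (2021) Instability of LIFO queueing networks. arXiv:2105.00608

\bibitem[{Dai(1995)}]{Da95}
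Dai JG (1995) On positive Harris recurrence of multiclass queueing networks: a unified approach via fluid limit models. Ann Appl Probab 5:49--77

\bibitem[{Guo et~al.(1988)}]{GPV88}
Guo MZ, Papanicolaou GC, Varadhan SRS (1988) Nonlinear diffusion limit for a system with nearest neighbor interactions. Comm Math Phys 118:31--59

\bibitem[{Kelly(1975)}]{Ke75}
Kelly FP (1975) Networks of queues with customers of different types. J Appl Probab 12:542--554

\bibitem[{Kelly(1976)}]{Ke76}
Kelly FP (1976) Networks of queues. Adv Appl Probab 8:416--432

\bibitem[{Kelly(1979)}]{Ke79}
Kelly FP (1979) Reversibility and Stochastic Networks. Wiley, Chichester

\bibitem[{Lu and Kumar(1991)}]{LuKu91}
Lu SH, Kumar PR (1991) Distributed scheduling based on due dates and buffer priorities. IEEE Trans Automat Control 36:1406--1416

\bibitem[{Massouli\'e(2007)}]{Ma07}
Massouli\'e L (2007) Structural properties of proportional fairness: stability and insensitivity. Ann Appl Probab 17:809--839

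\bibitem[{Meyn and Tweedie(1993)}]{MT93}
Meyn SP, Tweedie RL (1993) Stability of Markovian processes II: continuous-time processes and sampled chains. Adv Appl Probab 25:487--517

\bibitem[{Rybko and Stolyar(1992)}]{RySt92}
Rybko A, Stolyar A (1992) Ergodicity of stochastic processes describing the operation of open queueing networks. Problemy Peredachi Informatsii 28(3):3--26

\bibitem[{Walton(2014)}]{Wa14}
Walton N (2014) Concave switching in single and multihop networks. arXiv:1404.2725

\end{thebibliography}

\end{document}
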